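\documentclass[preprint,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tO}{\tilde O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Dynamics of random heteropolymers in dilute solution: nonextensive barriers and a bound on the whole relaxation spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a bead-spring chain of $N$ monomers with independent Gaussian contact couplings of positive mean, moving according to the Kirkwood equation. A lowest order mean field calculation led Roan and Shakhnovich to suggest that its barriers are nonextensive. We prove this for smooth, monotone potentials of finite range, in every dimension $d\ge3$ and at every strength of heterogeneity. With high probability, the logarithm of the longest relaxation time is at most $N^{1-1/(2d+8)}$ times a power of $\ln N$. In three dimensions the exponent is $13/14$. The proof uses no perturbation expansion, mean field closure or preaveraging. We also show that the short range of the forces does not by itself imply the result: a designed chain in three dimensions, with bounded couplings, has relaxation time at least $e^{cN}$.
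\end{abstract}

\maketitle

\section{Introduction}

Quenched randomness produces rugged free energy landscapes, and a basic question about any such landscape is how its barriers grow with the size of the system. In mean field models they can be proportional to the volume. For lattice spins with bounded short range couplings they are at most proportional to a cross section, because one state can be turned into another by sweeping an interface through the sample \cite{Martinelli}. A heteropolymer lies between these cases. Its forces have short range, but any monomer can meet any other, and an interface drawn through one fold is in general not an interface of another.

Replica theory predicts that a random heteropolymer freezes much as the Random Energy Model does \cite{statics}, and phenomenological kinetics associates a glass transition with this freezing \cite{BW}. Roan and Shakhnovich \cite{RS} examined the question microscopically. They derived a mean field equation of motion, computed the relaxation spectrum to lowest order in the heterogeneity, and found no sign of dynamic freezing. They proposed as a possible explanation that the barriers of the model are nonextensive in $N$.

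Later work on closely related models points in both directions. A variational replica calculation gives barriers proportional to $N$ \cite{TW}. Mode coupling and Gaussian variational theories find broken ergodicity and aging \cite{TPW,PS,KHF}. Droplet arguments lower the barriers above the static transition \cite{droplet}, and scaling arguments give folding barriers of order $N^{1/2}$ \cite{Thirumalai} or $N^{2/3}$ \cite{capillarity}. Lattice simulations find a power law for the folding time at the optimal temperature, and no kinetic glass transition \cite{Gutin}. All these results are approximate or numerical. We know of no earlier proof that the relaxation time is subexponential.

This paper supplies such a proof for the model of Ref.~\cite{RS}. Space is cut into cells. Since the couplings are independent and identically distributed, the free energy of a cell hardly depends on which parts of the sequence pass through it. The chain can therefore reptate through its own fold, provided the cells refold as it goes. Reptation allows strands to be reconnected, and reconnection allows one fold to be taken apart while another is built.

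Several ingredients are borrowed. These are the bounding of a spectral gap by paths \cite{paths}, reptation \cite{deGennes}, and the segment reversals and shifted dyadic grids used for the traveling salesman problem \cite{tsp}. Rearrangements that are local in space but not in sequence were considered in Ref.~\cite{droplet}.

Section~\ref{model} defines the model and states the main theorem. Section~\ref{reduction} reduces it to an estimate for conformations of small diameter, which is proved in Sec.~\ref{core}. Section~\ref{designed} constructs a designed chain with an extensive barrier, and Sec.~\ref{conclusion} discusses limitations. Three geometric constructions are carried out in the appendices.

\section{The model}\label{model}

\subsection{Hamiltonian}

A conformation is $x=(r_1,\dots,r_N)$ with $r_i\in\mathbb R^d$. In units with $k_BT=1$,
\begin{equation}
H=H_0+\sum_{i<j}B_{ij}U(r_i-r_j),\qquad
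H_0=\frac12\sum_{i=1}^{N-1}|r_{i+1}-r_i|^2 .\label{H}
\end{equation}
The $B_{ij}$ are independent Gaussian variables with mean $B_0>0$ and variance $B^2$. The potential $U$ is smooth, radial and nonincreasing in $|r|$, with $U(0)>0$ and $U=0$ for $|r|\ge R$. We write $H=H_E+H_B$, where $H_E$ is the Edwards Hamiltonian obtained by replacing every $B_{ij}$ by $B_0$. All terms of $H_E$ are nonnegative.

A \emph{shape} is a conformation modulo translations, represented by setting $r_1=0$. The Gibbs measure on shapes is $d\mu=Z^{-1}e^{-H}dx$.

\subsection{Dynamics}

After the solvent is eliminated as in Ref.~\cite{RS}, the distribution of the chain obeys the Kirkwood equation
\begin{equation}
\partial_tP=\sum_{ij}\nabla_i\cdot\mathsf M_{ij}(\nabla_jP+P\nabla_jH),\qquad
\mathsf M_{ij}=\zeta_0^{-1}\delta_{ij}\mathbf 1+g_0^2\,\mathsf T(r_i-r_j).
\end{equation}
Here $\mathsf T$ is the Oseen tensor with an arbitrary fixed cutoff,
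\begin{equation}
\mathsf T(r)=\int_{|k|\le k_{\max}}\frac{d^dk}{(2\pi)^d}\,
\frac{\mathbf 1-\hat k\hat k}{\eta_0k^2}\,e^{ik\cdot r}.
\end{equation}
The case $g_0=0$ is Rouse dynamics. The Fourier transform of $\mathsf T$ is nonnegative and integrable, so $\zeta_0^{-1}\le\mathsf M\le CN$ as matrices.

The longest internal relaxation time is the inverse spectral gap,
\begin{equation}
\tau=\sup_f\frac{\mathrm{Var}_\mu f}{\int\nabla f\cdot\mathsf M\nabla f\,d\mu}
\le\zeta_0\sup_f\frac{\mathrm{Var}_\mu f}{\cD(f)},\qquad
\cD(f)=\int|\nabla f|^2d\mu .\label{tau}
\end{equation}
Throughout, $f$ is smooth, bounded and translation invariant. Every normalized equilibrium autocorrelation function of the shape is at most $e^{-t/\tau}$. We take $\ln(\tau/\zeta_0)$ as the measure of the largest barrier.

\begin{theorem}\label{main}
Let $d\ge3$, $B_0>0$, $B\ge0$ and $\delta=1/(2d+8)$. There is a constant $C$ such that, for all large $N$, with probability at least $1-N^{-2}$ over the couplings,
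\begin{equation}
\tau\le\zeta_0\exp\bigl[N^{1-\delta}(\ln N)^C\bigr].
\end{equation}
\end{theorem}

\subsection{Notation and elementary estimates}

Constants $c,C>0$ depend only on the parameters of the model, and $N$ is large. We write $a\lesssim b$ for $a\le(\ln N)^Cb$, and $\tO(b)$ for a quantity of absolute value $\lesssim b$. Put
\begin{equation}
n=N^{1-\delta},\qquad K=N^{1-2\delta},
\end{equation}
and let $\ell$ and $s$ be the powers of two nearest to $N^{2\delta}$ and $N^{\delta/2}$. Up to constant factors,
\begin{equation}
\sqrt{NK}=Ks^2=n,\qquad N/\ell=\ell^{d+3}=K.
\end{equation}

For a finite family $X$ of points, let $Q(X)$ be the number of ordered pairs within distance $R$, including the diagonal. It is comparable to the sum of the squared occupation numbers in a grid of any fixed mesh. It follows that $\sum_{i<j}U(r_i-r_j)\ge cQ-CN$, and that displacing each point by at most $\sqrt d$ multiplies $Q$ by at most a constant $C_0$. By the Cauchy--Schwarz inequality, for $r\ge1$,
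\begin{equation}
\#\{(p,q)\in X\times Y:|p-q|\le r\}\le Cr^d\sqrt{Q(X)Q(Y)} .\label{cross}
\end{equation}

Except with probability $N^{-3}$, the couplings satisfy
\begin{equation}
\max|B_{ij}|\le C\sqrt{\ln N},\qquad
|H_B(X)|\le C\sqrt{k\,Q(X)\ln N}\label{disorder}
\end{equation}
for every set $X$ of $k$ monomers in any positions. To prove the second bound, translate the mutually noninteracting clusters of $X$ into a cube of side $CN$, keeping them apart, and round the positions to mesh $N^{-3}$. By the first bound this changes $H_B$ by $O(1)$. There remain $N^{Ck}$ choices of labels and positions. For each of them $H_B$ is a centered Gaussian of variance at most $CQ$, and a union bound applies.

We use paths as follows. If $X_t$, $0\le t\le1$, is a random Lipschitz path whose speed is at most a power of $N$, then
\begin{equation}
\mathbb E\,[f(X_1)-f(X_0)]^2\le N^C\int_0^1\mathbb E\,|\nabla f(X_t)|^2dt .\label{path}
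\end{equation}
The task is thus to find paths whose law at each time is not much larger than $\mu$. They need not resemble trajectories of the dynamics.

\section{Reduction to conformations of small diameter}\label{reduction}

Let $S=H_0+Q$, $S_0=N\ln^4N$ and $\cG=\{S\le S_0\}$. Call a map $\Psi$, defined on a set $\mathcal X$ of shapes, \emph{cheap} if for all $f$
\begin{equation}
\Psi_*(\mu|_{\mathcal X})\le e^{\tO(n)}\mu,\qquad
\int_{\mathcal X}(f-f\circ\Psi)^2d\mu\le e^{\tO(n)}\cD(f).\label{cheap}
\end{equation}
A composition of $O(\ln N)$ uniformly cheap maps is cheap. The next three lemmas hold whenever the couplings satisfy Eq.~(\ref{disorder}) and Eq.~(\ref{conc}) below.

\begin{lemma}\label{descent}
There is a cheap map $\Psi$ on $\cG^c$ with $\Psi_*(\mu|_{\cG^c})\le\mu/8$.
\end{lemma}

\begin{lemma}\label{pleat}
There are a power of two $D$, with $N^{1-3d\delta/2}\le D\lesssim N^{1-3d\delta/2}$, and a cheap map from $\cG$ into
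$\cK=\{S\le2S_0,\ \mathrm{diam}\,x\le D/4\}$.
\end{lemma}

\begin{lemma}\label{compact}
$\iint_{\cK\times\cK}[f(x)-f(x')]^2d\mu(x)\,d\mu(x')\le e^{\tO(n)}\cD(f)$.
\end{lemma}

They are proved in App.~\ref{appA}, App.~\ref{appB} and Sec.~\ref{core}, respectively. Note that $2\ell\le D\le K$ and $D^d>N$.

\emph{Proof of Theorem~\ref{main}.} By Lemma~\ref{pleat}, Lemma~\ref{compact} remains true with $\cG$ in place of $\cK$. By Lemma~\ref{descent}, $\mu(\cG)\ge7/8$. Subtract from $f$ its mean over $\cG$. Then $\int_\cG f^2d\mu\le e^{\tO(n)}\cD(f)$, while Lemma~\ref{descent} gives
\begin{equation}
\int_{\cG^c}f^2d\mu\le2\int_{\cG^c}(f-f\circ\Psi)^2d\mu+\frac14\int f^2d\mu .
\end{equation}
Adding the two and absorbing the last term yields $\mathrm{Var}_\mu f\le e^{\tO(n)}\cD(f)$. Equation~(\ref{tau}) completes the proof. \hfill$\square$

\section{Relaxation by reptation and local refolding}\label{core}

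\subsection{Cells and templates}

In this section we use absolute positions and the dyadic subcubes of $[0,D)^d$. Those of side $\ell$ are \emph{cells}. The \emph{core} of a cell is what remains after removing a boundary layer of thickness $\lceil R\rceil+1$.

Place a shape from $\cK$ with $r_1$ uniform in $[D/4,3D/4)^d$. Its total bond length is $\tO(N)$. By Markov's inequality, at least half of the placements have the following two properties.
\begin{itemize}
\item[(G1)] For every dyadic $L\ge\ell$, only $\tO(N/L)$ bonds join different cubes of side $L$.
\item[(G2)] Only $\tO(K)$ monomers lie outside the cores.
\end{itemize}
Let $\mathcal C$ be the set of conformations obtained in this way.

Put $M=\lceil K(\ln N)^{C_1}\rceil$, with $C_1$ to be fixed in App.~\ref{appC}. For $x\in\mathcal C$, averaging over disjoint intervals gives an interval $I$ of $M$ consecutive monomers such that $Q(I)$, and the energy of the bonds touching $I$, are $\tO(K)$. These monomers will serve as spare material.

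Let $q_c$ be the value of $Q$ for the monomers in cell $c$. The cell holds at most $C(q_c\ell^d)^{1/2}$ monomers. Call it \emph{overloaded} if $q_c>\ell^{d+2}$. An overloaded cell holds at most $Cq_c/\ell$ monomers, so all such cells together hold $\tO(K)$. Any other cell holds at most $C\ell^{d+1}$.

The following monomers are \emph{anchors}:
\begin{itemize}
\item the two chain ends, and the monomers in or next to $I$;
\item the ends of bonds joining different cells;
\item the monomers outside the cores or in overloaded cells.
\end{itemize}
There are $\tO(K)$ anchors. All other monomers are \emph{free}.

The \emph{skeleton} of $x$ records $I$, the labels of the anchors, their positions rounded down to mesh $\epsilon=N^{-3}$, and the numbers $q_c$. Every nonempty cell contains an anchor, so there are $e^{\tO(K)}$ skeletons. The skeleton also determines the cell of each free monomer. For each skeleton, choose one conformation having it and round its anchors. We call the result a \emph{template} $\xi$. Its points with labels in $A_0=\{1,\dots,N\}\setminus I$ are its \emph{sites}.

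For a cell with free monomers, let $H_c$ consist of the terms of $H$ that involve a free monomer of $c$ and no monomer of $I$. Hold the anchors at their sites and define
\begin{equation}
Z_c=\int e^{-H_c}.\label{Zc}
\end{equation}
The integral runs over positions of the free monomers in the core, subject to $Q\le C_0q_c$ for the monomers of $A_0$ in $c$. Its domain has volume at least one, since each free monomer may move within its unit lattice cube. On the domain, $|H_c|\lesssim\ell^{d+3}$. Hence $\ln Z_c=\tO(K)$, and the same holds for its disorder average $\overline{\ln Z_c}$.

Now relabel the monomers of the cell in any way that keeps each free monomer between its two neighbors. The average $\overline{\ln Z_c}$ does not change, because the couplings are independent and identically distributed. Moreover, $\ln Z_c$ is a Lipschitz function of the couplings with constant $C\sqrt{q_c}$.

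A $\lambda$-Lipschitz function of independent standard Gaussians deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2\lambda^2}$ \cite{BLM}. There are only $N^{Ck}$ labeled cells with $k$ anchors, since the free labels fill gaps between anchor labels. Therefore, except with probability $N^{-3}$,
\begin{equation}
|\ln Z_c-\overline{\ln Z_c}|\le C\sqrt{q_ck_c\ln N}\label{conc}
\end{equation}
for all cells of all templates and all relabelings, where $k_c$ is the number of anchors of $c$. Summed over the cells of a template, these errors are $\tO(\sqrt{NK})=\tO(n)$.

\subsection{Order of dissolution}

Let $H_{E,c}$ be the part of $H_c$ that belongs to $H_E$, and put
\begin{equation}
G_c=\overline{\ln Z_c}+H_{E,c}(\xi)=\tO(K),
\end{equation}
with $G_c=0$ if $c$ has no free monomer. Write $\xi_A$ for the restriction of $\xi$ to $A$, keeping only the bonds and contacts inside $A$. Define
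\begin{equation}
W=-H_E(\xi_{A_0})+\sum_cG_c .
\end{equation}
We distribute $W$ among the sites. Each term of $H_E$ is shared equally by its two monomers, and each $G_c$ by the free sites of $c$. Let $w(A)$ be the total share of $A\subset A_0$.

Consider the tree of dyadic cubes down to the cells, with the sites as leaves. Order the children of each node by increasing mean share per site, and delete the sites one at a time in depth-first order. The successive sets of survivors are the \emph{stages}. Every stage satisfies
\begin{equation}
w(A)\ge\frac{|A|}{N-M}\,W .\label{sweep}
\end{equation}
To see this, we show by induction that, in any node, an initial segment $J$ has mean share at most that of the node. Replace each share by the mean of the child containing it. By the induction hypothesis this does not decrease $w(J)$. The resulting sequence is nondecreasing, which proves the claim.

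\subsection{Layouts}

Take two templates $\xi,\xi'$, and translate the second by $2D$ along the first axis. A \emph{layout} is a sequence $y$ of $N$ points, each tagged either as a \emph{spare} or with a site of one of the templates. A point tagged with a site is located at that site, and no site is used twice. The $j$th point of the sequence represents monomer $j$, whatever its tag.

A cell is \emph{intact} if all its sites are used and each of its free sites lies, in the sequence, between its two template neighbors. A layout is \emph{admissible} if there are stages $A,A'$ of the two templates, with $N-M-1\le|A|+|A'|\le N-M$, for which the following hold.
\begin{itemize}
\item[(L1)] Only sites of $A\cup A'$ are used, and all but $O(1)$ of the cells meeting $A\cup A'$ are intact.
\item[(L2)] $H_0(y)\le H_0(\xi_A)+H_0(\xi'_{A'})+\tO(n)$.
\item[(L3)] The spares have $Q\lesssim K$.
\end{itemize}
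A \emph{move} is either a simultaneous linear motion of spares or a change of at most two tags.

\begin{lemma}\label{reptation}
The layout $\xi$, with $I$ tagged as spare, can be turned into the layout $\xi'$, with $I'$ tagged as spare, by at most $N^C$ moves. All intermediate layouts are admissible and lie within distance $CD$ of the origin.
\end{lemma}

This statement is purely geometric. It is proved in App.~\ref{appC}.

\subsection{Trial distributions}

With an admissible layout we associate a probability density $p_y$ on conformations. The intact cells are \emph{thawed}, except possibly $O(1)$ of them that we choose to leave frozen. The free monomers of a thawed cell have the distribution $e^{-H_c}/Z_c$, computed with their current labels. Every other monomer $j$ is \emph{pinned}, which means uniform in $y_j+[0,\epsilon)^d$. Different cells and different pinned monomers are independent. There are $\tO(K)$ pinned monomers.

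For $X$ in the support of $p_y$,
\begin{equation}
H(X)=H_E(y)+\sum_{c\ \rm thawed}[H_c(X)-H_{E,c}]+\tO(n),
\end{equation}
where $H_{E,c}$ is evaluated on the template containing $c$. The error has three sources. The random energy among pinned monomers is $\tO(\sqrt{KN})$ by Eq.~(\ref{disorder}). The interaction of free monomers with spares is $\tO(\sqrt{KN})$ by Eq.~(\ref{cross}) and (L3). The displacements of size $\epsilon$ contribute $O(1)$. Using Eq.~(\ref{conc}), we obtain
\begin{equation}
\ln p_y(X)+H(X)=H_E(y)-\sum_{c\ \rm thawed}G_c+\tO(n).\label{identity}
\end{equation}

First take $y=\xi$ with all cells thawed. The support of $p_\xi$ contains every $x\in\mathcal C$ with the skeleton of $\xi$. Since $H_E(\xi)\ge H_E(\xi_{A_0})$, such conformations obey
\begin{equation}
e^{-H(x)}\le e^{W+\tO(n)}p_\xi(x).\label{lower}
\end{equation}

For any admissible layout, (L2), (L3) and Eq.~(\ref{cross}) give
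\[
H_E(y)\le H_E(\xi_A)+H_E(\xi'_{A'})+\tO(n).
\]
The terms of $H_E$ are nonnegative, and all but $O(1)$ of the cells meeting $A\cup A'$ are thawed. The right side of Eq.~(\ref{identity}) is therefore at most $-w(A)-w'(A')+\tO(n)$.

In particular $p_\xi\le e^{-W-H+\tO(n)}$, and integration over the support gives
\begin{equation}
e^W\le e^{\tO(n)}Z .\label{WZ}
\end{equation}
In general, Eq.~(\ref{sweep}) and the crude bound $|W|,|W'|\lesssim NK$ give
\begin{equation}
p_y\le\exp\bigl[-H-\min(W,W')+\tO(n)\bigr].\label{upper}
\end{equation}

\subsection{The path and its cost}

We turn the moves of Lemma~\ref{reptation} into a random path from $p_\xi$ to $p_{\xi'}$ whose density always obeys the bound (\ref{upper}).

When spares move, the corresponding monomers follow with their small displacements fixed. The law is then $p_y$ at all times. A change of tags affects the labels or the intactness of $O(1)$ cells. We freeze these cells beforehand, so that the change leaves the law unaltered. Afterwards we thaw those that are intact.

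To freeze a cell, draw fresh pinned positions for its free monomers and move them there one at a time along straight lines. Meanwhile the cell has $Q\le Cq_c$ and internal bonds of length at most $C\ell$. Thus $H$ stays within $\tO(n)$ of its final value.

The coordinates being moved are independent of all the others, and their joint density is at most $e^{\tO(K)}$. Indeed, this is true of every marginal of the initial and final distributions. For the monomer in transit, conditioning on the endpoint with the smaller interpolation coefficient costs a factor of at most $2^d$. The bound (\ref{upper}) for the frozen state therefore extends to the whole motion. Thawing is the time reversal, with a fresh sample of the cell.

Finally, move the pinned monomers linearly to fresh positions in their $\epsilon$-cubes. This costs a factor $2^{\tO(K)}$ in density and makes the two ends of the path independent. Equation~(\ref{path}) now gives
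\begin{equation}
\iint[f(x)-f(x')]^2p_\xi(x)p_{\xi'}(x')\,dx\,dx'
\le e^{-\min(W,W')+\tO(n)}Z\,\cD(f).
\end{equation}
Here the integration over translations has contributed only a power of $N$.

Each shape in $\cK$ has a set of placements in $\mathcal C$ of volume at least one. By Eq.~(\ref{lower}), the integral in Lemma~\ref{compact} is thus at most
\begin{equation}
Z^{-2}\sum_{\xi,\xi'}e^{W+W'-\min(W,W')+\tO(n)}Z\,\cD(f).
\end{equation}
There are $e^{\tO(K)}$ terms, and each contributes at most $e^{\tO(n)}\cD(f)$ by Eq.~(\ref{WZ}). This proves Lemma~\ref{compact}. \hfill$\square$

\section{On the difference between random and designed heteropolymers}\label{designed}

The analogy with lattice spins, or with capillarity theory \cite{capillarity}, might suggest that short range forces always give nonextensive barriers. For heteropolymers this is false, even when the energy is bounded below by $-CN$.

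\begin{theorem}\label{slow}
Let $d=3$. There are a potential $U$ as in Sec.~\ref{model} and constants $\beta,J,c>0$ with the following property. For all large $N=5m^2$ there are couplings $B_{ij}\in\{-\beta,J\}$, with at most eight attractive partners per monomer, for which $\tau\ge\zeta_0e^{cN}$.
\end{theorem}

\emph{Proof.} We use the bipartite graph of Gabber and Galil \cite{GG} on two copies of $\mathbb Z_m^2$. The left vertex $(a,b)$ is joined to the right vertices
\[
(a,b),\quad(a,a+b),\quad(a,a+b+1),\quad(a+b,b),\quad(a+b+1,b).
\]
Their theorem states that the neighborhood $\Gamma(X)$ of any set $X$ of left vertices satisfies
\begin{equation}
|\Gamma(X)|-|X|\ge d_0|X|\,(1-|X|/m^2),\qquad d_0=(2-\sqrt3)/4.\label{expand}
\end{equation}
Only $O(m)$ edges have a parallel edge.

The monomers are the $N$ edges. The chain runs through the five families of edges in turn, and through each family row by row. Put $\gamma=d_0/50$ and $\eta=\gamma/20$. Two monomers have coupling $-\beta$ if they share a vertex, and $J=16\beta/\eta$ otherwise. Choose $R=3$ and $U$ such that
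\[
U=1\ \ (|r|\le\tfrac12),\qquad U\le\eta\ \ (|r|\ge1),\qquad U\ge\eta/2\ \ (|r|\le2).
\]

\emph{Two folds.} Place $\mathbb Z_m^2$ on a torus in $\mathbb R^3$, with distinct points at least $4$ apart and neighboring points $O(1)$ apart. In the first fold each monomer is within $1/4$ of the image of its left vertex. In the second it is within $1/4$ of the image of its right vertex. The five maps above are Lipschitz, so in both folds all bonds have length $O(1)$, except four of length $O(m)$. The contact energy is $-2\beta N$. Each fold therefore has Boltzmann weight at least $e^{2\beta N-CN}$, with $C$ independent of $\beta$.

\emph{Defects.} Let $u_i$ be the average of $U(r_i-r_j)$ over the four other edges $j$ at the left vertex of $i$. Define $v_i$ in the same way at the right vertex. Say that $i$ has type 1 if $u_i\ge0.9$ and $v_i\le\eta$, and type 2 if $v_i\ge0.9$ and $u_i\le\eta$. Otherwise it is a defect.

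If $i$ has type 1, every other edge at its left vertex has $u_j\ge0.6/4>\eta$. The symmetric statement holds for type 2. Hence no vertex carries both types.

Suppose that $\bar u=N^{-1}\sum_iu_i$ lies in $[1/3,2/3]$ and that there are at most $\gamma N$ defects. Then each type has at least $N/5$ members. The set $X$ of left vertices of type 1 edges has $1/5\le|X|/m^2\le4/5$. All but $\gamma N$ vertices of $\Gamma(X)$ carry a type 1 edge, and hence no type 2 edge. Counting the edges that are not of type 2 gives
\[
5(|\Gamma(X)|-\gamma N)\le5|X|+\gamma N.
\]
Thus $|\Gamma(X)|-|X|\le6\gamma m^2$, contradicting Eq.~(\ref{expand}). Every conformation with $\bar u\in[1/3,2/3]$ therefore has more than $\gamma N$ defects.

\emph{The barrier.} Let $\chi_i=1$ if both $u_i$ and $v_i$ exceed $\eta$, and $\chi_i=0$ otherwise. If $\chi_i=1$, then $i$ has a left partner and a right partner within distance $1$. Unless $i$ has a parallel edge, these two repel each other with energy at least $J\eta/2=8\beta$. Each repelling pair arises from at most two such $i$. Hence
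\begin{equation}
H-H_0\ge-2\beta\sum_i(u_i+v_i-2\chi_i)-O(\beta m).
\end{equation}
Each summand is at most $1+\eta$, and at most $0.9+\eta$ for a defect. Integrating $e^{-H_0}$, we find that the region $\bar u\in[1/3,2/3]$ has weight at most
\[
\exp[2\beta N(1-\gamma/20)+CN+O(\beta m)].
\]
For large fixed $\beta$ this is exponentially smaller than the weight of either fold.

The first fold has $\bar u=1$ and the second has $\bar u=O(1/m)$. In Eq.~(\ref{tau}), take a smooth function of $\bar u$ that equals $0$ below $1/3$ and $1$ above $2/3$. Its variance is at least a third of the smaller of the probabilities of the two folds. Its gradient is polynomially bounded and supported in the intermediate region. Since $\mathsf M\le CN$, the theorem follows. \hfill$\square$

The step of Sec.~\ref{core} that is unavailable here is the relabeling of cells. With designed couplings, the free energy of a cell depends strongly on which monomers occupy it.

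\section{Conclusion}\label{conclusion}

Theorem~\ref{main} shows that the barriers of the random heteropolymer are nonextensive, as suggested in Ref.~\cite{RS}. It bounds the entire spectrum for a typical sequence and assumes nothing about the phase of the chain. In particular it holds on both sides of any static freezing transition. Theorem~\ref{slow} shows that the conclusion can fail when the couplings are not random.

The exponent $13/14$ comes from our construction, and we do not expect it to be optimal. The result is asymptotic. It does not decide between the exponents $1/2$ and $2/3$ proposed heuristically, and it does not exclude glassy behavior on subexponential time scales. As in Ref.~\cite{RS}, the chain can cross itself and $B_0$ is positive. The contact potential and the Oseen tensor are regularized at short distance. Entangled chains, models with $B_0<0$ and three-body repulsion, and dimensions $d\le2$ are not covered.

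\appendix

\section{Descent from high energy}\label{appA}

We prove Lemma~\ref{descent}. Let $S(x)>S_0$. In each of three cases we lower the energy by at least $c\ln^3N$ along a path on which it rises by at most $\tO(n)$.

\subsection{Dominant spring energy}

Suppose $H_0\ge Q\ln N$. Put $x_t=e^{-t}x$ for $0\le t\le1/N$, and $\Psi x=x_{1/N}$. The contact energy changes by at most $CtQ\sqrt{\ln N}$, so
\[
H(x_t)\le H(x)-tH_0(x).
\]
The Jacobian is at least $e^{-d}$. The image measure is therefore at most $e^{d-S_0/2N}\mu$.

Also $|x|^2\le2N^2H_0(x)$. The Cauchy--Schwarz inequality and the substitution $y=x_t$ bound the integral of $(f-f\circ\Psi)^2$ over these shapes by
\[
CN\int d\mu(y)\,|\nabla f(y)|^2\int_0^\infty H_0(y)e^{-tH_0(y)}dt=CN\,\cD(f).
\]

In the remaining cases $H_0<Q\ln N\le N^2\ln N$ and $\rho=Q/N\ge\frac12\ln^3N$. Fix a grid of cubes so small that $U\ge U(0)/2$ between any two points of one cube. A cube is \emph{crowded} if it contains at least $n$ monomers.

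\subsection{A crowded cube exists}

Let $Y$ consist of the $\lceil n\rceil$ monomers with the largest first coordinate among those in crowded cubes. Put $m=\lceil N^{3/4}\rceil$ and
\[
\psi_i(r)=\sum_{j\ne i}(B_{ij}-B_0)U(r-r_j).
\]
Fewer than $2m$ monomers have $\sup|\psi_i|>m\ln N$. Otherwise we could move $m$ of them to points where their fields exceed this size and have a common sign. Up to $Cm^2\sqrt{\ln N}$, the sum of these fields is $H_B$ of the new conformation minus $H_B$ of the other $N-m$ monomers. By Eq.~(\ref{disorder}) it is then $O(m^2\sqrt{\ln N})$, a contradiction.

Only $o(n)$ bonds are longer than $Nn^{-1/2}\ln N$. We can thus choose $i\in Y$ that touches no such bond and has $\sup|\psi_i|=o(n)$. Move it along the first unit vector $e_1$ by a distance $t\le t_0=N^\delta\ln N$. The spring energy and the random energy change by $o(n)$.

Consider the mean repulsion
\[
V(t)=B_0\sum_{j\ne i}U(r_i+te_1-r_j).
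\]
Initially $V(0)\ge cn$. The monomers behind $i$ only recede, and $U$ is nonincreasing. The monomers ahead of $i$ belong to $Y$ or to uncrowded cubes. Hence $V(t)\le V(0)+Cn$.

The sum of $V(t)$ over integers $t$ is at most $CN$, so $V(t)\le Cn/\ln N$ for some positive integer $t\le t_0$. Stopping there lowers $H$ by at least $cn/2$.

\subsection{No cube is crowded}

Put
\[
v_0=\sqrt\rho/\ln N,\qquad j_0=\lceil(N/\rho)^{1/d}/v_0\rceil,\qquad k=j_0\lceil\ln N\rceil .
\]
Displace monomer $i$ by $(k-|i-a|)_+v$, with $v$ uniform in the ball of radius $v_0\ge1$. We sum the expected energy change over the at most $3N$ integers $a$ whose window $|i-a|<k$ meets the chain.

\emph{Old contacts.} The mean energy of the contacts involving the window sums to at least $ckQ$. Their random energy sums to
\[
2(2k-1)H_B(x)-\sum_aH_B(\text{window }a).
\]
By Eq.~(\ref{disorder}) and Cauchy--Schwarz this is $O(k\sqrt{NQ\ln N})=o(kQ)$.

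\emph{New contacts.} Give each monomer in turn the displacement $jv$, and add up its expected numbers of contacts with the undisplaced chain. By Eq.~(\ref{cross}) the total is at most $C\min[Q,N^2(jv_0)^{-d}]$. The sum over $j\ge1$ is at most $Cj_0Q$, and each monomer receives each coefficient $j$ in at most two windows.

Two monomers of a window whose coefficients differ by $j\ge1$ are in contact with probability at most $Cj^{-d}$. Each window thus has $O(k)$ expected internal contacts. The new contact energy sums to at most $C\sqrt{\ln N}\,(j_0Q+kN)=o(kQ)$.

\emph{Springs.} The term linear in $v$ has mean zero. The quadratic term sums to at most $3Nkv_0^2=o(kQ)$.

It follows that some pair $(a,v)$ lowers $H$ by at least $ck\rho$. This remains true when $v$ is rounded to mesh $N^{-6}$.

Along the straight path, each moving monomer has at most $C[k+\min(n,\sqrt Q)]$ contacts. Since $k\lesssim1+N^{1/d}\rho^{-1/2}$, the contact energy varies by
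\[
\tO(n+N^{1/2+1/d})=\tO(n).
\]
The total change is negative, so the final rise in spring energy is at most $\tO(n)$. By convexity the same bound holds along the path.

In the last two cases $\Psi$ is a translation of shape space by one of $N^C$ fixed vectors. Its image measure is at most $N^Ce^{-c\ln^3N}\mu$, and Eq.~(\ref{path}) gives the second inequality in Eq.~(\ref{cheap}). Together with the first case, this proves Lemma~\ref{descent}. \hfill$\square$

\section{Reduction of the diameter}\label{appB}

We prove Lemma~\ref{pleat} by pleating space along parallel hyperplanes. Put
\[
b=N^{(1+\delta)/(d-1)},\qquad h=\lceil bN^\delta\rceil .
\]
We first describe one round, applied to a shape with $S\le2S_0$.

\subsection{Choice of the creases}

Let $e$ be a unit vector, uniform in the cap of radius $1/(4d)$ about a given coordinate vector. A vector of length at least $b$ has transverse component at most $R+1$ with probability at most $Cb^{1-d}$. We can therefore choose $e$ from a fixed net of mesh $N^{-3}$ in the cap so that at most
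\begin{equation}
CN^2b^{1-d}=Cn\label{aligned}
\end{equation}
pairs of monomers have distance at least $b$ and transverse distance at most $R$.

At the point $e\cdot r_i$ of the real line, put a mass equal to the number of monomers within distance $R$ of $r_i$, itself included. The total mass is $Q\lesssim N$. Let $F$ be the set of integers having mass greater than $n$ within distance $2b$. It is covered by $\tO(N^\delta)$ intervals of length $8b$.

For integers $0\le u<h$ and $h\le a<2h$, define
\[
V=\{z:\mathrm{dist}(z,F)<a\},\qquad
\Theta=\Bigl([-N^2,N^2]\cap\bigcup_{j\in\mathbb Z}[u+2jh,\,u+(2j+1)h]\Bigr)\setminus V .
\]
The set $V$ has $\tO(N^\delta)$ components and total length $\tO(hN^\delta)$. Averaging over $u$ and $a$ gives a choice for which the mass within distance $b$ of $\partial\Theta$ is at most $CQb/h\lesssim n$. As the shape varies, only $e^{\tO(n)}$ pairs $(e,\Theta)$ occur.

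\subsection{Cost of one round}

For $-N^2\le t\le N^2$, let $\phi_t$ be the continuous function with $\phi_t(0)=0$ that has slope $-1$ on $\Theta\cap(-\infty,t]$ and slope $1$ elsewhere. Replace the coordinate $e\cdot r_i$ of every monomer by $\phi_t(e\cdot r_i)$. This defines a Lipschitz path starting at $x$. No distance increases, and each slab between successive creases moves isometrically.

Let $Y$ be the set of monomers within distance $b$ of a crease at time $t$. The moving crease lies outside $V$, so $Y$ has mass $\tO(n)$. In particular $Q(Y)\lesssim n$.

A pair whose interaction has changed is now within distance $R$ and comes from two different slabs. If it was originally at least $b$ apart, it is counted by Eq.~(\ref{aligned}). Otherwise both its members are in $Y$. Their slab indices then differ by $O(1)$, because an interval of length $b$ contains $O(1)$ creases. Applying Eq.~(\ref{cross}) to the parts of $Y$ in these slabs bounds the number of such pairs by $CQ(Y)$. Thus $H$ and $S$ increase by at most $\tO(n)$ along the path.

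A bond that crosses a crease either has an end in $Y$ or is longer than $b$. There are $\tO(n)$ such bonds. The sequence of slab indices along the chain therefore has $e^{\tO(n)}$ possible values. Given this sequence and $(e,\Theta,t)$, the map of shapes is injective and preserves volume. The image of the Gibbs measure at each time is consequently at most $e^{\tO(n)}\mu$. By Eq.~(\ref{path}), the round is a cheap map.

\subsection{Iteration}

On the range occupied by the chain, the final function $\phi_{N^2}$ has oscillation at most $h+2|V|\lesssim bN^{2\delta}$. Up to an error of this size, a round replaces each difference $r_i-r_j$ by its projection on $e^\perp$.

Perform $d$ rounds, one for each coordinate axis. Each projection is within $1/(2d)$ of the corresponding coordinate projection, so their product has norm at most $1/2$. After $O(\ln N)$ rounds the diameter is $\tO(bN^{2\delta})$. Starting from $\cG$, we have $S\le S_0+\tO(n)\le2S_0$ throughout.

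Finally, for $\delta=1/(2d+8)$ and $d\ge3$,
\[
\frac{1+\delta}{d-1}+2\delta\le1-\frac{3d\delta}2,
\]
with equality at $d=3$. This proves Lemma~\ref{pleat}. \hfill$\square$

\section{Construction of the reptation path}\label{appC}

We prove Lemma~\ref{reptation}. We first join the sites of each stage into one chain using few spares, and then realize the necessary reconnections by moves.

\subsection{Tours}

A \emph{run} of a stage $A$ is a maximal interval of labels in $A$. A \emph{tour} lists the runs in some order and orientation. The end $p$ of each run is joined to the start $q$ of the next by a \emph{link}. This is a straight row of $\max(1,\lceil|p-q|/(s\sqrt d)\rceil)$ equal bonds whose interior points are spares.

A link is \emph{owned} by the smallest dyadic cube of side at least $s$ containing $p$ and $q$. Links owned by cubes of side $s$ contain no spares. A tour is \emph{reduced} if no larger cube owns more than $4^d$ links.

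Deleting the next site from a reduced tour creates at most one new link. To make the tour reduced again, take a smallest cube that violates the condition. Two of its links, $p\to q$ and $p'\to q'$, start in the same child and end in the same other child. Reverse the part of the tour between them. They are replaced by $p\to p'$ and $q\to q'$, which are owned by two different smaller cubes.

Repeat this step as long as necessary. No cube of side greater than $s$ ever owns more than $4^d+1$ links. The sum of the dyadic levels of the owners decreases, so the process ends after $O(N\ln N)$ reversals.

We now bound the size of these tours. Because the deletion is depth-first, at each scale $L\ge\ell$ at most one cube contains both deleted and surviving sites. With at most four exceptions, every end of a run is bonded in the template to a deleted site. The smallest cube of side $L\ge\ell$ containing that bond is the one mixed cube of its scale.

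The number of ends assigned in this way to scale $L$ is $\tO(N/L)$. For $L>\ell$ this follows from (G1) at scale $L/2$. For $L=\ell$ it holds because every cell contains $\tO(K)$ monomers. In particular, there are $\tO(K)$ links.

For $k$ points in a dyadic cube of side $L$, the sides of the dyadic cubes containing at least one of them add up to at most
\[
2D+\sum_{\text{dyadic }\lambda\le L}\lambda\min[k,(L/\lambda)^d]\le2D+CLk^{1-1/d}.
\]
Summing over the scales, the number of spares in a tour is
\begin{equation}
\tO\bigl(D^{1/d}N^{1-1/d}/s\bigr)=\tO(K).\label{spares}
\end{equation}
The links therefore have spring energy $\tO(Ks^2)=\tO(n)$. A ball of radius $R$ meets $O(1)$ cubes at each scale, and so contains $O(\ln N)$ of these spares. Hence they have $Q\lesssim K$.

None of these bounds depends on $M$. We fix $C_1$ so that $M$ exceeds $100$ times the sum of $D$ and the bound (\ref{spares}).

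\subsection{Realization by moves}

A spare that coincides with one of its neighbors in the sequence can be \emph{transferred} along the chain. Slide it along the next bond, exchange its tag with that of the point it meets, and repeat. Subdividing a bond does not raise its energy, and the sequence of the other tagged points is unchanged. We can thus delete a duplicate point anywhere and insert one anywhere else. In terms of monomers, the intervening part of the chain reptates by one step.

The templates occupy two cubes of side $D$. Add a third cube, translated by $4De_1$, for storage, and let $o=-2De_1$. A \emph{leg} is a straight row of $D+1$ equally spaced spares from $o$ to a \emph{tip} in the convex hull of the three cubes. Its spacing lies between two positive constants, so its $H_0$ and $Q$ are $O(D)$.

A \emph{rack} consists of an outgoing leg, a list of points, and a returning leg. The tips coincide with the ends of the list. If the list is empty, they coincide with each other and can be moved freely. We keep the layout in the form of seven consecutive racks.

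To remove a point from an end of a list, tag it as a spare and slide it onto its neighbor, dragging the leg along. Then transfer it. The reverse procedure appends a point at any desired position. We can therefore take a point from either end of any list and append a point to either end of any list.

One rack is a store, which keeps unused spares along a fixed self-avoiding lattice path in the third cube. Three racks are assigned to each template. With three racks a tour can be cut at two places, its obsolete links sent to the store, and its pieces reassembled in either orientation with new links. This realizes both the deletion of a site and a reversal.

Perform the dissolution of $\xi$ in its three racks, and the time reversal of the dissolution of $\xi'$ in the other three. Alternate the two, so that each deletion from $A$ is followed by an addition to $A'$. By the choice of $M$, the store always has enough spares.

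At any moment the lists consist of pieces of the tours just before and just after the current operation, with $O(1)$ cuts and at most one point in transit. Each stage has at most one partly deleted cell. This gives (L1). The bounds on links, legs and store give (L2) and (L3).

It remains to create the racks from the initial layout. Take every second interior point of $I$ in turn, slide it onto a neighbor, and transfer it to an end of the chain. This at most doubles the spring energy of $I$, which is $\tO(K)$. Use these spares to grow the fourteen legs point by point, one before the chain and thirteen after it. The rest of the chain is now the list of the first rack.

Send what remains of $I$ to the store, and replace it by a link if it separated two runs. The result is a reduced tour of $A_0$. The same procedure for $\xi'$, run backwards after moving its list to the first rack, ends the path. All these layouts are admissible, and the number of moves is polynomial in $N$. \hfill$\square$

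\end{document}
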